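\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,bm}

\newcommand{\clb}{\mathcal{B}}
\newcommand{\cld}{\mathcal{D}}
\newcommand{\cle}{\mathcal{E}}
\newcommand{\clf}{\mathcal{F}}
\newcommand{\clh}{\mathcal{H}}
\newcommand{\clq}{\mathcal{Q}}
\newcommand{\cls}{\mathcal{S}}
\newcommand{\clw}{\mathcal{W}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cran}{\overline{\operatorname{ran}}\,}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{question}[thm]{Question}
\numberwithin{equation}{section}

\begin{document}

\title{Core operators and characteristic functions in polydiscs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Debnath, Pradhan and Sarkar attached an explicit inner function on the polydisc to every Beurling tuple of commuting contractions. They showed that it is a complete unitary invariant, and that all inner functions arise in this way up to a constant unitary summand. We give a short, self-contained proof. It rests on a factorization of their joint defect operator through the core operator of a submodule, valid for all Szeg\"{o} tuples. The characteristic function then comes from a polar decomposition. The classification of Beurling quotient modules, on which the original proof depends, becomes a corollary.
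\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}\label{sec: intro}

In the model theory of Sz.-Nagy and Foias \cite{NF}, a pure contraction is encoded by an inner function on the unit disc $\D$, and this function is written down directly from the operator. Debnath, Pradhan and Sarkar \cite{DPS} found the corresponding formula on the polydisc $\D^n$. They reach it by starting from an inner function whose existence is known from \cite{BDDS}, and analyzing its submodule one variable at a time. The formula involves neither that function nor the intermediate spaces, which suggests the following.

\begin{question}
Can the characteristic function on $\D^n$ be constructed directly from the tuple, in all the variables at once?
\end{question}

We show that it can. To state the result we recall the terminology of \cite{DPS}. Fix $n \geq 1$ and put $I_n = \{1, \ldots, n\}$. Hilbert spaces are complex and separable, and may be zero. Let $H^2_{\cle}$ be the $\cle$-valued Hardy space over $\D^n$, and let $M_j$ be multiplication by $z_j$. A \textit{quotient module} is a closed subspace $\clq \subseteq H^2_{\cle}$ invariant under every $M_j^*$, and its \textit{model tuple} is $(P_\clq M_1|_\clq, \ldots, P_\clq M_n|_\clq)$. A bounded analytic function $\Theta: \D^n \to \clb(\cle, \cle_*)$ is \textit{inner} if its boundary values are isometries almost everywhere on $\mathbb{T}^n$. The multiplication operator $M_\Theta$ is then an isometry, and
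\[
\clq_\Theta = H^2_{\cle_*} \ominus \Theta H^2_{\cle}
\]
is called a \textit{Beurling quotient module}. Two operator-valued functions $\Theta$ and $\Theta'$ \textit{coincide} if $\tau_* \Theta = \Theta' \tau$ for some constant unitaries $\tau$ and $\tau_*$.

Let $T = (T_1, \ldots, T_n)$ be a tuple of commuting contractions on $\clh$. For $A \subseteq I_n$ put $T_A = \prod_{i \in A} T_i$, with $T_\emptyset = I$, and set
\[
\bS_n^{-1}(T, T^*) = \sum_{A \subseteq I_n} (-1)^{|A|} T_A T_A^*.
\]
As usual, $D_{T_j} = (I - T_j^* T_j)^{1/2}$ and $\cld_{T_j} = \cran D_{T_j}$, and $T_j$ is \textit{pure} if $T_j^{*m} \to 0$ strongly.

\begin{defn}
The tuple $T$ is a \textit{Szeg\"{o} tuple} if every $T_j$ is pure and $\bS_n^{-1}(T, T^*) \geq 0$. In that case we put $D_{T^*} = \bS_n^{-1}(T, T^*)^{1/2}$ and $\cld_{T^*} = \cran D_{T^*}$. A \textit{Beurling tuple} is a Szeg\"{o} tuple with $D_{T_i} D_{T_j} = 0$ whenever $i \neq j$.
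\end{defn}

The \textit{joint defect operator} $\bm{D}_T^2 \in \clb(\clh^n)$ is the matrix with entries
\begin{equation}\label{eqn: joint defect}
(\bm{D}_T^2)_{ij} = \sum_{A \subseteq I_n \setminus \{i,j\}} (-1)^{|A|} T_A G_{ij} T_A^*,
\qquad
G_{ij} = \begin{cases} I - T_j^* T_j & \text{if } i = j, \\ T_j T_i^* - T_i^* T_j & \text{if } i \neq j. \end{cases}
\end{equation}
This is \cite[Definition 6.1]{DPS} with the products expanded. The diagonal entries are called truncated defect operators there, and the others joint commutators. When this matrix is positive, $\bm{D}_T$ denotes its positive square root and $\bm{\cld}_T = \cran \bm{D}_T$. The following statement collects \cite[Proposition 6.2, Theorems 7.1, 7.2 and 7.5, and Subsection 8.2]{DPS}.

\begin{thm}[Debnath, Pradhan and Sarkar]\label{thm: main}
\leavevmode
\begin{enumerate}
\item If $T$ is a Beurling tuple on $\clh$, then $\bm{D}_T^2 \geq 0$, and the formula
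\begin{equation}\label{eqn: char fn}
\Theta_T(w) \bm{D}_T \tilde{h} = D_{T^*} \prod_{k=1}^n (I - w_k T_k^*)^{-1} \sum_{j=1}^n (w_j I - T_j) \prod_{i \neq j} (I - w_i T_i^*) h_j,
\end{equation}
for $w \in \D^n$ and $\tilde{h} = (h_1, \ldots, h_n) \in \clh^n$, defines an inner function $\Theta_T : \D^n \to \clb(\bm{\cld}_T, \cld_{T^*})$. Moreover, $T$ is jointly unitarily equivalent to the model tuple of $\clq_{\Theta_T}$.
\item Beurling tuples $T$ and $T'$ are jointly unitarily equivalent exactly when $\Theta_T$ and $\Theta_{T'}$ coincide.
\item Every inner function on $\D^n$ coincides with $\Theta_T \oplus I_\clf$ for some Beurling tuple $T$ and some Hilbert space $\clf$.
\end{enumerate}
\end{thm}

Here is the idea. Realize $T$ on a quotient module $\clq$. Relative to $\clq \oplus \clq^\perp$ the shift $M_j$ is triangular, with diagonal entries $T_j$ and $R_j$ and corner $Y_j$. Put $Y = [Y_1 \ \cdots \ Y_n]$ and $W = \bS_n^{-1}(R, R^*)$. For \emph{every} Szeg\"{o} tuple, the right side of \eqref{eqn: char fn} is $(WY\tilde{h})(w)$, and
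\[
\bm{D}_T^2 = Y^* W Y.
\]
For a Beurling tuple, $W$ is a projection. Hence $\bm{D}_T = |WY|$, and $\Theta_T$ is the isometric factor in the polar decomposition of $WY$.

The only earlier proof of Theorem \ref{thm: main} known to us is that of \cite{DPS}. The present argument removes three parts of it.
\begin{itemize}
\item The criterion of Bhattacharjee, Das, Debnath and Sarkar \cite[Theorems 1.1 and 3.2]{BDDS} is not assumed. The main step of its proof uses Douglas factorizations, a reduction to the minimal dilation and a case analysis over multi-indices. That step becomes a comparison of two ranges (Lemma \ref{lem: doubly}).
\item The intermediate wandering subspaces and defect operators, indexed by the subsets of $I_n$, do not occur. In \cite[Sections 4--7]{DPS} they carry separate iterative computations of the diagonal of $\bm{D}_T^2$, of its other entries, and of $\Theta_T$. One expansion now gives all three (Proposition \ref{prop: factor}).
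\item Part (3) needs neither the description of reducing subspaces nor the uniqueness of minimal dilations. It is read off from Taylor coefficients.
\end{itemize}
Apart from elementary operator theory, we assume only the basic facts on boundary values and multipliers of Hardy spaces.

Several ingredients are borrowed. The identification of $\bm{\cld}_T$ with a wandering subspace is the idea of \cite[Corollary 6.3]{DPS}, and goes back to \cite{NF} when $n = 1$. Our surjectivity argument adapts \cite[Proposition 5.7]{DPS}. The individual relations in Lemma \ref{lem: blocks} are known: see \cite[Section 2]{BDDS} and, for $R_i^* Y_j = Y_j T_i^*$, the proof of \cite[Theorem 7.1]{DPS}. Our point is that this last relation, if used first, does all the computing and requires no inner function. The operator $W$ is the \textit{core operator}, studied on the bidisc by Guo and Yang \cite{GY}. Its positivity is also behind Popescu's characteristic functions on polydomains \cite{Pop}. The wandering subspace decomposition that we reprove in Section \ref{sec: ch fn} is due to S{\l}oci\'{n}ski \cite{Slo}, Mandrekar \cite{Mand}, and Sarkar, Sasane and Wick \cite{SSW}. In a different direction, Das and Rastogi \cite{DR} have recently extended the criterion of \cite{BDDS} to infinitely many variables.

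Section \ref{sec: basics} proves two standard lemmas. Section \ref{sec: QM} records the block relations, and Section \ref{sec: defect} factors the joint defect operator. Parts (1) and (2) of Theorem \ref{thm: main} are proved in Section \ref{sec: ch fn}, and part (3) in Section \ref{sec: concluding}.

\section{Basic facts}\label{sec: basics}

The first lemma is the canonical dilation of \cite{CV, MV}, with its usual telescoping proof. For $k \in \Z_+^n$ we write $T^k = T_1^{k_1} \cdots T_n^{k_n}$.

\begin{lem}\label{lem: dilation}
If $T$ is a Szeg\"{o} tuple on $\clh$, then
\begin{equation}\label{eqn: parseval}
\sum_{k \in \Z_+^n} \|D_{T^*} T^{*k} h\|^2 = \|h\|^2 \qquad (h \in \clh).
\end{equation}
Consequently,
\[
(\Pi_T h)(w) = \sum_{k \in \Z_+^n} w^k D_{T^*} T^{*k} h = D_{T^*} \prod_{i=1}^n (I - w_i T_i^*)^{-1} h
\]
defines an isometry $\Pi_T : \clh \to H^2_{\cld_{T^*}}$ with $\Pi_T T_j^* = M_j^* \Pi_T$ for all $j$.
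\end{lem}

\begin{proof}
The maps $\Delta_i(X) = T_i X T_i^*$ commute, and $D_{T^*}^2 = \prod_i (\mathrm{id} - \Delta_i)(I)$. Therefore
\[
\sum_{0 \leq k_1, \ldots, k_n < m} T^k D_{T^*}^2 T^{*k} = \prod_{i=1}^n (\mathrm{id} - \Delta_i^m)(I) = \sum_{A \subseteq I_n} (-1)^{|A|} T_A^m T_A^{*m}.
\]
By purity, the terms with $A \neq \emptyset$ tend strongly to zero as $m \to \infty$. This gives \eqref{eqn: parseval}. The intertwining relation is visible on Taylor coefficients.
\end{proof}

Thus $\Pi_T$ identifies $T$ with the model tuple of the quotient module $\Pi_T \clh$. The second lemma is the usual passage from a wandering subspace to an inner function.

\begin{lem}\label{lem: inner}
Let $U : \cle \to H^2_{\cle_*}$ be an isometry for which the spaces $z^k U\cle$, $k \in \Z_+^n$, are mutually orthogonal. Then $\Theta(w) \xi = (U\xi)(w)$ defines an inner function, and $\Theta H^2_\cle = \bigoplus_k z^k U \cle$.
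\end{lem}

\begin{proof}
The map $\sum_k z^k \xi_k \mapsto \sum_k z^k U \xi_k$ is an isometry of $H^2_\cle$ onto $\bigoplus_k z^k U\cle$. Evaluation at points of $\D^n$ shows that it is multiplication by $\Theta$. Being a multiplier, $\Theta$ is bounded and analytic. By the orthogonality, the function $\|\Theta(\cdot) \xi\|^2$ on $\mathbb{T}^n$ has the same Fourier coefficients as the constant $\|\xi\|^2$. Letting $\xi$ run through a countable dense set, we see that $\Theta$ is isometric almost everywhere.
\end{proof}

\section{Quotient modules}\label{sec: QM}

In this section and the next, $\clq \subseteq H^2_{\cle_*}$ is an arbitrary quotient module, $T$ is its model tuple, and $\cls = \clq^\perp$. Relative to $\clq \oplus \cls$, write
\[
M_j = \begin{bmatrix} T_j & 0 \\ Y_j & R_j \end{bmatrix} \qquad (j \in I_n).
\]
The operators $R_j = M_j|_\cls$ are commuting isometries, and they are pure because $R_j^{*m} = P_\cls M_j^{*m}|_\cls$. Since $T_j^* = M_j^*|_\clq$, the $T_j$ are commuting pure contractions, and
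\begin{equation}\label{eqn: value at 0}
\langle \bS_n^{-1}(T, T^*) h, h \rangle = \Big\langle \prod_{j=1}^n (I - M_j M_j^*) h, h \Big\rangle = \|h(0)\|^2 \qquad (h \in \clq).
\end{equation}
In particular, $T$ is a Szeg\"{o} tuple.

\begin{lem}\label{lem: blocks}
For all $j$, and all $i \neq j$,
\begin{gather}
Y_j^* Y_j = G_{jj}, \qquad R_j^* Y_j = 0, \label{eqn: equal}
\\
Y_i^* Y_j = G_{ij}, \qquad R_i^* Y_j = Y_j T_i^*, \qquad R_i^* R_j - R_j R_i^* = Y_j Y_i^*. \label{eqn: unequal}
\end{gather}
\end{lem}

\begin{proof}
For any two indices,
\begin{align*}
M_i^* M_j &= \begin{bmatrix} T_i^* T_j + Y_i^* Y_j & Y_i^* R_j \\ R_i^* Y_j & R_i^* R_j \end{bmatrix},
&
M_j M_i^* &= \begin{bmatrix} T_j T_i^* & T_j Y_i^* \\ Y_j T_i^* & Y_j Y_i^* + R_j R_i^* \end{bmatrix}.
\end{align*}
The first matrix is the identity when $i = j$, and equals the second when $i \neq j$. Compare entries.
\end{proof}

We call $R$ \textit{doubly commuting} if $R_i^* R_j = R_j R_i^*$ for all $i \neq j$.

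\begin{lem}\label{lem: doubly}
$T$ is a Beurling tuple if and only if $R$ is doubly commuting.
\end{lem}

\begin{proof}
Since $Y_j^* Y_j = D_{T_j}^2$, we have $\ker Y_j = \ker D_{T_j}$, that is, $\cran Y_j^* = \cld_{T_j}$. So the conditions $D_{T_i} D_{T_j} = 0$ and $Y_j Y_i^* = 0$ both say that $\cld_{T_i} \perp \cld_{T_j}$. Now use the last relation in \eqref{eqn: unequal}.
\end{proof}

\section{Joint defect operators}\label{sec: defect}

Consider the row $Y = [Y_1 \ \cdots \ Y_n] : \clq^n \to \cls$ and the core operator
\[
W = \bS_n^{-1}(R, R^*) = \sum_{A \subseteq I_n} (-1)^{|A|} R_A R_A^* \in \clb(\cls).
\]
The following identities account for both \eqref{eqn: joint defect} and \eqref{eqn: char fn}. They hold without the Beurling condition.

\begin{prop}\label{prop: factor}
For each $j \in I_n$,
\begin{equation}\label{eqn: WY}
W Y_j = \sum_{A \subseteq I_n \setminus \{j\}} (-1)^{|A|} R_A Y_j T_A^*.
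\end{equation}
Moreover, $Y^* W Y = \bm{D}_T^2$.
\end{prop}

\begin{proof}
The $R_i^*$ commute, so the second relations in \eqref{eqn: equal} and \eqref{eqn: unequal} give
\[
R_A^* Y_j = \begin{cases} Y_j T_A^* & \text{if } j \notin A, \\ 0 & \text{if } j \in A. \end{cases}
\]
This proves \eqref{eqn: WY}. Taking adjoints, $Y_i^* R_A$ equals $T_A Y_i^*$ if $i \notin A$, and $0$ if $i \in A$. Hence, for all $i$ and $j$, equal or not,
\[
Y_i^* W Y_j = \sum_{A \subseteq I_n \setminus \{i, j\}} (-1)^{|A|} T_A Y_i^* Y_j T_A^*.
\]
As $Y_i^* Y_j = G_{ij}$, this is \eqref{eqn: joint defect}.
\end{proof}

\section{Characteristic functions}\label{sec: ch fn}

We prove part (1) of Theorem \ref{thm: main} in a form that also names the unitary equivalence.

\begin{thm}\label{thm: model}
Let $T$ be a Beurling tuple on $\clh$. Then $\bm{D}_T^2 \geq 0$, formula \eqref{eqn: char fn} defines an inner function $\Theta_T$, and $\Pi_T \clh = \clq_{\Theta_T}$.
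\end{thm}

\begin{proof}
Put $\clq = \Pi_T \clh \subseteq H^2_{\cld_{T^*}}$. We use the notation of Sections \ref{sec: QM} and \ref{sec: defect}, identifying $\clh$ with $\clq$ through $\Pi_T$. Thus $Y_j = M_j \Pi_T - \Pi_T T_j$, or
\begin{equation}\label{eqn: Y}
(Y_j h)(w) = D_{T^*} \prod_{k=1}^n (I - w_k T_k^*)^{-1} (w_j I - T_j) h.
\end{equation}

\smallskip
\noindent\textit{The wandering subspace.} By Lemma \ref{lem: doubly}, $R$ is doubly commuting. So $W = \prod_i (I - R_i R_i^*)$ is a product of commuting orthogonal projections, and is the projection onto $\clw = \bigcap_i \ker R_i^*$. In particular, $R$ is itself a Szeg\"{o} tuple, with $D_{R^*} = W$. Since $R^k W R^{*k}$ is the projection onto $z^k \clw$, identity \eqref{eqn: parseval} for $R$ reads
\[
\sum_{k \in \Z_+^n} \|P_{z^k \clw} f\|^2 = \|f\|^2 \qquad (f \in \cls).
\]
A vector in one of the spaces $z^k \clw$ is therefore orthogonal to all the others, and a vector of $\cls$ orthogonal to all of them is zero. Hence
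\begin{equation}\label{eqn: wold}
\cls = \bigoplus_{k \in \Z_+^n} z^k \clw.
\end{equation}

\smallskip
\noindent\textit{The polar decomposition.} Proposition \ref{prop: factor} gives $\bm{D}_T^2 = (WY)^* (WY) \geq 0$. So there is an isometry $U : \bm{\cld}_T \to \clw$ with
\[
U \bm{D}_T = WY.
\]
To see that $U$ is onto, let $f \in \clw$ be orthogonal to the range of $WY$. Then $Y_j^* f = Y_j^* W f = 0$ and $R_j^* f = 0$, so $M_j^* f = 0$ for every $j$. Thus $f$ is a constant function, with value $\eta \in \cld_{T^*}$ say. Since $f \perp \clq$,
\[
0 = \langle \Pi_T h, f \rangle = \langle D_{T^*} h, \eta \rangle \qquad (h \in \clh),
\]
and so $\eta = 0$.

\smallskip
\noindent\textit{The function.} Set $\Theta_T(w) \xi = (U \xi)(w)$. By \eqref{eqn: wold} and Lemma \ref{lem: inner}, $\Theta_T$ is inner and $\Theta_T H^2_{\bm{\cld}_T} = \cls$, that is, $\clq_{\Theta_T} = \Pi_T \clh$. Since $R_A$ is multiplication by $\prod_{i \in A} z_i$, identity \eqref{eqn: WY} gives, for each fixed $w \in \D^n$,
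\[
\Theta_T(w) \bm{D}_T \tilde{h} = \sum_{j=1}^n (W Y_j h_j)(w) = \sum_{j=1}^n \Big( Y_j \prod_{i \neq j} (I - w_i T_i^*) h_j \Big)(w).
\]
By \eqref{eqn: Y}, this is \eqref{eqn: char fn}. The formula determines $\Theta_T(w)$ because the range of $\bm{D}_T$ is dense in $\bm{\cld}_T$.
\end{proof}

The right side of \eqref{eqn: WY} is the result of applying the maps $X \mapsto X - M_i X T_i^*$, $i \neq j$, to $M_j \Pi_T - \Pi_T T_j$. So the last display also gives $\Theta_T$ in the form stated in \cite[Theorem 7.1]{DPS}.

Unitary invariance follows in the standard way, as in \cite{NF, DPS}.

\begin{proof}[Proof of Theorem \ref{thm: main}(2)]
Let $u$ be a unitary with $u T_j = T_j' u$ for all $j$. Then $u D_{T^*} = D_{T'^*} u$ and $u^{\oplus n} \bm{D}_T = \bm{D}_{T'} u^{\oplus n}$. Hence $u$ and $u^{\oplus n}$ restrict to unitaries $\tau_* : \cld_{T^*} \to \cld_{T'^*}$ and $\tau : \bm{\cld}_T \to \bm{\cld}_{T'}$, and \eqref{eqn: char fn} shows that $\tau_* \Theta_T = \Theta_{T'} \tau$.

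Conversely, suppose that $\tau_* \Theta_T = \Theta_{T'} \tau$ for some unitaries $\tau$ and $\tau_*$. Multiplication by $\tau_*$ is a unitary that intertwines the shifts and maps $\Theta_T H^2_{\bm{\cld}_T}$ onto $\Theta_{T'} H^2_{\bm{\cld}_{T'}}$. It therefore carries the model tuple of $\clq_{\Theta_T}$ to that of $\clq_{\Theta_{T'}}$. By Theorem \ref{thm: model}, these tuples are unitarily equivalent to $T$ and $T'$, respectively.
\end{proof}

\section{Concluding remarks}\label{sec: concluding}

We first finish the proof of Theorem \ref{thm: main}, and then record two by-products.

\subsection{Inner functions}
Let $\clq \subseteq H^2_{\cle_*}$ be any quotient module whose model tuple $T$ is a Beurling tuple. Let $\clf$ be the orthogonal complement of $\{h(0) : h \in \clq\}$ in $\cle_*$. By \eqref{eqn: value at 0}, the rule
\[
\tau_*(D_{T^*} h \oplus \eta) = h(0) + \eta \qquad (h \in \clq, \ \eta \in \clf)
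\]
defines a unitary $\tau_* : \cld_{T^*} \oplus \clf \to \cle_*$. The $k$-th Taylor coefficient of $h \in \clq$ is $(T^{*k} h)(0) = \tau_*(D_{T^*} T^{*k} h \oplus 0)$, so $h = \tau_*(\Pi_T h \oplus 0)$. Theorem \ref{thm: model} now gives
\begin{equation}\label{eqn: Psi}
\clq = \tau_*(\clq_{\Theta_T} \oplus \{0\}) = \clq_\Psi, \qquad \text{where } \Psi = \tau_* (\Theta_T \oplus I_\clf) \text{ is inner}.
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm: main}(3)]
Let $\Theta : \D^n \to \clb(\cle, \cle_*)$ be inner, and take $\clq = \clq_\Theta$. Then $M_\Theta$ is a unitary from $H^2_\cle$ onto $\cls$ that carries the shifts to $R$. So $R$ is doubly commuting, $T$ is a Beurling tuple by Lemma \ref{lem: doubly}, and \eqref{eqn: Psi} applies. Thus $M_\Psi$ is another unitary onto $\cls$ that carries the shifts to $R$. The joint kernel of the adjoint shifts consists of the constants, so both unitaries map the constants onto $\bigcap_i \ker R_i^*$. Hence $M_\Theta^* M_\Psi$ restricts to a unitary $\tau : \bm{\cld}_T \oplus \clf \to \cle$, and $\Theta \tau = \Psi = \tau_*(\Theta_T \oplus I_\clf)$.
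\end{proof}

\subsection{Beurling quotient modules}
We have also recovered \cite[Theorem 1.1]{BDDS}, together with the condition added in \cite[Theorem 3.4]{DPS}. In particular, only Beurling tuples can be modelled by inner functions.

\begin{cor}
For a quotient module $\clq$ with model tuple $T$, these conditions are equivalent:
\begin{enumerate}
\item $\clq$ is a Beurling quotient module.
\item $T$ is a Beurling tuple.
\item $T_i$ maps $\cld_{T_j}$ isometrically into itself whenever $i \neq j$.
\end{enumerate}
\end{cor}

\begin{proof}
The preceding proof shows that (1) implies (2), and \eqref{eqn: Psi} is the converse. For $i \neq j$, the relation $T_i Y_j^* = Y_j^* R_i$ shows that $\cld_{T_j} = \cran Y_j^*$ is always invariant under $T_i$. Finally, $T_i$ is isometric on this space exactly when $D_{T_i}$ vanishes on it. So (2) and (3) are equivalent.
\end{proof}

\subsection{The classical formula}
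In the proof of Theorem \ref{thm: model} we have $Y^* U \bm{D}_T = \bm{D}_T^2$, so $Y^* U \xi = \bm{D}_T \xi$ for all $\xi \in \bm{\cld}_T$. Since $R_j^* U = 0$, it follows that $M_j^* U \xi = \Pi_T (\bm{D}_T \xi)_j$, where the subscript denotes the $j$-th coordinate in $\clh^n$. Every $f$ in the Hardy space satisfies $f(w) = f(0) + \sum_j w_j (M_j^* f)(w_1, \ldots, w_j, 0, \ldots, 0)$. Taking $f = U\xi$, we obtain
\[
\Theta_T(w) \xi = \Theta_T(0) \xi + \sum_{j=1}^n w_j D_{T^*} \prod_{k=1}^{j} (I - w_k T_k^*)^{-1} (\bm{D}_T \xi)_j.
\]
For $n = 1$, formula \eqref{eqn: char fn} gives $\Theta_T(0) D_T = -D_{T^*} T = -T D_T$. The display then becomes the function $-T + w D_{T^*} (I - w T^*)^{-1} D_T$ on $\cld_T$ of Sz.-Nagy and Foias.

\end{document}
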